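\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GHD}[2]{\mathrm{GHD}_{#1,#2}}
\newcommand{\GHS}[1]{\mathcal{GHD}_{#1}}
\newcommand{\opB}{\mathsf{B}}
\newcommand{\opM}{\mathsf{M}}
\newcommand{\opR}{\mathsf{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp Gap-Hamming Lower Bounds via Coordinate Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the randomized communication complexity of the Gap-Hamming
problem at high precision, up to lower-order terms and with no restriction on
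the number of rounds. For unit vectors in any fixed dimension $d\ge3$, with gap
$\gamma\to0$ and error $\eps\le1/3$, it is asymptotic to
$(d-2)\log(1/\gamma)+\min\{\log(1/\gamma),\log(1/\eps)\}$. A version of this
formula holds uniformly in $d$. It extends the $\Omega(1/\gamma^2)$ bound of
Chakrabarti and Regev to all dimensions and all errors, and gives a short new
proof of that bound. For $n$-bit strings with gap $g$, the complexity is
$n-r\log(n/r)\pm O(r+\log^2n)$ for an explicit $r=\Theta(g+g^2/\log(1/\eps))$.
Thus even the saving over the trivial protocol is found with its leading
constant. For deterministic protocols we determine the complexity to within
$O(\log n)$ bits, for every gap and every threshold.
\end{abstract}

\section{Introduction}

\subsection{The communication complexity of the Gap-Hamming problem}

Two players who hold long strings often need only an estimate of the distance
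between them. The \emph{Gap Hamming Distance} problem of Indyk and
Woodruff~\cite{IW} isolates this task. It has a discrete and a continuous form.
\begin{quote}
$\GHD{n}{g}$: Alice and Bob hold $x,y\in\{0,1\}^n$ whose Hamming distance
$\Delta(x,y)$ is either at most $n/2-g$ or at least $n/2+g$. They must find out
which.

$\GHS{d,\gamma}$: Alice and Bob hold unit vectors $x,y\in\R^d$ with
$|x\cdot y|\ge\gamma$. They must find the sign of $x\cdot y$.
\end{quote}
Improving on Brody and Chakrabarti~\cite{BC}, Brody, Chakrabarti, Regev, Vidick
and de Wolf~\cite{BCRVW} showed that a $k$-round bounded-error protocol for
$\GHS{d,\gamma}$ needs a message of $\Omega(1/(\gamma^2k^2\log k))$ bits,
provided that $d=\Omega(1/\gamma^2)$. For $\GHD{n}{\sqrt n}$ this reads
$\Omega(n/(k^2\log k))$. Chakrabarti and Regev~\cite{CR} then proved that the
total communication is $\Omega(n)$ for any number of rounds. Several other
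proofs of their theorem are now known~\cite{Vidick,Sherstov,HLPS,RY,GSTW,SY}.

These bounds match the sampling protocol, which uses
$O(\log(1/\eps)/\gamma^2)$ bits to reach error $\eps$. Once this quantity
exceeds the dimension, sampling stops being the right protocol and the bounds
stop growing. We call this the \emph{high-precision} range. One enters it by
making the gap, the dimension or the error small. On the sphere, the question is
then how many bits must be spent on each dimension. On the cube, it is how many
of the $n$ bits of the trivial protocol can be saved.

\subsection{Our results}

We answer both questions. Write $R_\eps$ for the total communication needed
with public coins and error $\eps$, and $R^k_\eps$ for the length of the longest
message needed in $k$ rounds. Our main result removes the hypothesis on the
dimension from the theorems of~\cite{BCRVW,CR}, allows any error, and has the
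right leading constant.

\begin{theorem}\label{thm:sphere}
Let $d\ge2$, $0<\gamma\le1/40$ and $0\le\eps\le1/3$. Put
\[
\ell=\min\{d,\log(1/\eps)\},\qquad T=\log\frac{\sqrt{\ell/d}}{\gamma},
\]
and suppose that $T\ge1$. Then
\[
-O(d)\ \le\ R_\eps(\GHS{d,\gamma})-\Big((d-2)\,T+\min\{T,\log(1/\eps)\}\Big)\ \le\ O(d\,T^{2/3}).
\]
\end{theorem}

For $d\ge3$ this gives the complexity up to a factor $1+o(1)$ whenever
$T\to\infty$, however $d$, $\gamma$ and $\eps$ vary. In a fixed dimension,
constant error costs $(d-2+o(1))\log(1/\gamma)$ bits and zero error costs
$(d-1+o(1))\log(1/\gamma)$ bits, so randomness saves exactly one dimension. The
theorem also gives the order of magnitude outside the high-precision range.

\begin{corollary}\label{cor:order}
There is a constant $\gamma_0>0$ such that for all $d\ge3$, $\gamma\le\gamma_0$
and $\eps\le1/3$,
\[
R_\eps(\GHS{d,\gamma})=\Theta\Big(d\log\Big(1+\frac{\ell}{d\gamma^2}\Big)\Big).
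\]
\end{corollary}

On the cube there is a natural way to save communication. Alice describes a
string at distance $r$ from her own, which saves about $r\log(n/r)$ bits. Bob
then sees the Hamming distance perturbed by roughly $r$ random signs. We show
that this is optimal. To say how many signs the gap can absorb, let $\Phi$ be
the standard normal distribution function and define $z_\eps\in(0,\infty]$ by
$\Phi(-z_\eps)=\eps$. For $0\le g\le N$ put
\[
z(N,g)=\sqrt{2N\,I(g/N)},\qquad\text{where}\quad
I(\alpha)=\tfrac{1+\alpha}2\ln(1+\alpha)+\tfrac{1-\alpha}2\ln(1-\alpha).
\]
Let $r=r(g,\eps)$ be the least real number $r\ge g$ with $z(r,g)\le z_\eps$.
Then $r=\Theta(g+g^2/\log(1/\eps))$, and $r\sim(g/z_\eps)^2$ when
$\log(1/\eps)=o(g)$.

\begin{theorem}\label{thm:cube}
Let $1\le g\le n/2$ and $0\le\eps\le1/3$, and suppose that $r=r(g,\eps)\le n$.
Then
\[
R_\eps(\GHD{n}{g})=n-r\log(n/r)\pm O(r+\log^2n).
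\]
For every $k\ge1$, $R^k_\eps(\GHD{n}{g})$ equals $1/k$ times the right-hand
side, up to an additive $O(\log n)$.
\end{theorem}

The following table lists some special cases.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
gap & error & saving $n-R_\eps$, up to a factor $1+o(1)$\\ \hline
$\log n\le g=o(\sqrt n)$ & constant & $(g/z_\eps)^2\log(n/g^2)$\\
$g=\sqrt n$ & $2^{-o(\sqrt n)}\le\eps=o(1)$ & $n\log\ln(1/\eps)\,/\,(2\ln(1/\eps))$\\
$g=\sqrt n$ & $\eps\le2^{-\sqrt n}$ & $\frac12\sqrt n\log n$
\end{tabular}
\end{center}
Without error we can be more precise still, and we can also move the threshold
away from $n/2$. Let $V(n,\rho)=\sum_{i\le\rho}\binom ni$.

\begin{theorem}\label{thm:det}
For all integers $0\le t_0<t_1\le n$, where $n\ge 2$, the deterministic
communication complexity of distinguishing $\Delta(x,y)\le t_0$ from
$\Delta(x,y)\ge t_1$ is $n-\log V(n,(t_1-t_0)/2)\pm O(\log n)$.
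\end{theorem}

The lower bounds in Theorems~\ref{thm:sphere} and~\ref{thm:cube} come from one
idea. Where~\cite{BCRVW} eliminates the rounds of a protocol one at a time, we
fix a rectangle and eliminate the \emph{coordinates}. In each step we fix one
coordinate of Alice's input and average over the same coordinate of Bob's, while
keeping track of the partial inner product. Averaging makes the law of this
partial sum a little smoother. We convert the smoothness into an explicit random
sign, by splitting off a part that is a convolution with a two-point
distribution. The remainder is nonnegative and has small norm, so the process
can be repeated on both parts. At the end, almost all of the probability lies in
terms that carry many signs. A cheap protocol therefore sees the inner product
only through binomial noise, and its error is at least a binomial tail. This one
description serves for every $\eps$. That matters here, because error
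amplification would destroy the leading constants.

\paragraph{Related work.}
The closest earlier argument is that of Rao and Yehudayoff~\cite{RY}, who prove
that inner products are anti-concentrated on rectangles of size
$2^{(1+\Omega(1))n}$. As in their proof, our intermediate objects depend on a
prefix of one input and a suffix of the other. They bound Fourier coefficients,
whereas we construct a nonnegative decomposition. Hadar, Liu, Polyanskiy and
Shayevitz~\cite{HLPS} obtain sharp constants at the opposite end of the scale,
for estimating a correlation from an unlimited number of samples.

In low dimension, Alon and Klartag~\cite{AK} found the size of inner-product
sketches up to constant factors. Spectral lower bounds for interactive
protocols, also up to constant factors, were given by Hatami, Hosseini and
Lovett~\cite{HHL} for signs of three-dimensional inner products, and by Ghadiri
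et al.~\cite{GLPSWY} for testing orthogonality at high precision. Our
Section~\ref{sec:small} is in the same spirit.

Two cases of Theorem~\ref{thm:det} were known. Brody and Chakrabarti~\cite{BC}
proved that the \emph{one-way} deterministic complexity of $\GHD{n}{\sqrt n}$ is
$n-\Theta(\sqrt n\log n)$, and Kozachinskiy~\cite{Koz} settled the case $t_0=0$.
Our proof uses a polynomial that vanishes at every second distance, as does the
proof of Kleitman's diameter theorem by Huang, Klurman and Pohoata~\cite{HKP}.

\paragraph{Remark.}
Our formulas identify the leading constant only at high precision. When $T$ is
bounded, or $r$ is comparable to $n$, the error terms are as large as the main
terms. In that range we claim nothing for randomized protocols beyond the order
of magnitude in Corollary~\ref{cor:order}.

\subsection{Applications to streaming}

The stream consisting of the pairs $(i,x_i)$ followed by the pairs $(i,y_i)$ has
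$n+\Delta(x,y)$ distinct elements, and an algorithm that makes $p$ passes over
it yields a protocol with $2p-1$ rounds~\cite{IW,BCRVW}. Consider an algorithm
that counts distinct elements from a universe of size $2n$, with additive error
less than $g$ and failure probability $\eps$. By Theorem~\ref{thm:cube} it needs
$(n-r\log(n/r)-O(r+\log^2n))/(2p-1)$ bits of memory.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects standard estimates. Section~\ref{sec:main}
proves Theorem~\ref{thm:sphere} and Corollary~\ref{cor:order}.
Section~\ref{sec:cube} proves Theorem~\ref{thm:cube}, and Section~\ref{sec:det}
proves Theorem~\ref{thm:det}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\log$ for the binary logarithm, with $\log(1/0)=\infty$, and
$a_+=\max\{a,0\}$. All implied constants are absolute. Output $1$ stands for a
negative inner product or a large Hamming distance.

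Costs are worst-case. In the definition of $R_\eps$ the transcript determines
the output, while in that of $R_\eps^k$ the receiver of the last message gives
the answer. Hence $R_\eps\le kR^k_\eps+1$. Once its coins are fixed, a $c$-bit
protocol partitions the inputs into at most $2^c$ rectangles, on each of which
the output is constant.

\subsection{Sums of random signs}

Let $X_N$ be a sum of $N$ independent uniform signs, and let
$b_N(t)=\Pr(X_N=t)$.

\begin{fact}\label{fact:walk}
\begin{enumerate}
\item[(i)] If $N$ is even, then $b_N(t)\le2\,b_{2N}(t)$ for all $t$.
\item[(ii)] If $j\ge0$ is even and $|t|+j\le N/2$, then
$b_N(t\pm j)\ge b_N(t)\,e^{-O(j(|t|+j)/N)}$.
\item[(iii)] For integers $0\le j\le N$ we have
$\E[(X_N-j)^2\mid X_N\ge j]=O(N)$.
\end{enumerate}
\end{fact}

\begin{proof}
On the support, $b_N(t+2)/b_N(t)=(N-t)/(N+t+2)$. For $t\ge0$ this ratio
increases with $N$, which reduces (i) to the standard case $t=0$. Multiplying
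$j/2$ such ratios gives (ii). The ratio decreases with $t$, so replacing $j$ by
$j-2$ makes the overshoot in (iii) stochastically larger. This reduces (iii) to
$j\in\{0,1\}$, where it follows from $\E X_N^2=N$.
\end{proof}

Zubkov and Serov~\cite{ZS} proved that for $j\equiv N\pmod2$ the tail
$\Pr(X_N\ge j)$ is at least $\Phi(-z(N,j))$ if $0\le j\le N$, and at most
$\Phi(-z(N,j-2))$ if $2\le j\le N$. Rounding $j$ gives the following form.

\begin{fact}\label{fact:zs}
For real $j$ we have $\Pr(X_N>j)\ge\Phi(-z(N,j+2))$ if $0\le j\le N-2$, and
$\Pr(X_N\ge j)\le\Phi(-z(N,j-2))$ if $2\le j\le N$.
\end{fact}

The function $I(\alpha)/\alpha^2$ increases from $1/2$ to $\ln2$ on $(0,1]$.
Hence $g^2/N\le z(N,g)^2\le2g^2/N$, and $Nz(N,g)^2$ decreases with $N$.

\begin{fact}\label{fact:scale}
Let $1\le\kappa\le2$.
\begin{enumerate}
\item[(i)] If $g\le N$, $N'\ge\kappa^3N$ and $g'\le\kappa g$, then
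$z(N',g')\le z(N,g)/\sqrt\kappa$.
\item[(ii)] For $z\ge0$ we have
$\Phi(-z/\sqrt\kappa)\ge\Phi(-z)\,e^{(\kappa-1)z^2/4}$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), $z(N',g')\le z(\kappa^3N,\kappa g)\le z(\kappa N,\kappa g)/\kappa
=z(N,g)/\sqrt\kappa$. For (ii), integrate the inequality
$-\frac{d}{dz}\ln\Phi(-z)\ge z$.
\end{proof}

\subsection{Spheres and projections}

We use two standard volume estimates; see for instance~\cite{Ball}.

\begin{fact}\label{fact:sphere}
\begin{enumerate}
\item[(i)] If $e$ is uniform on $\Sphere^{d-1}$ and $\|y\|\le1$, then
$\Pr(|e\cdot y|\ge t)\le2\exp(-t^2d/2)$.
\item[(ii)] Let $0<\delta\le\rho$. A $\delta$-separated subset of
$\Sphere^{d-1}$ has at most $2^{O(d)}(\rho/\delta)^{d-1}$ points in any ball of
radius $\rho$. For any unit vector $y$, at most $2^{O(d)}(\rho/\delta)^{d-2}$ of
these points $w$ satisfy $|w\cdot y|\le\delta$.
\end{enumerate}
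\end{fact}

The last bound holds because such points lie within $2\delta$ of the equator
orthogonal to $y$, which is a sphere of dimension $d-2$.

For a function $\varphi(v,q)$ on $[0,1]^j\times\R$ and for $u\in[0,1]^j$, define
the \emph{projection}
\[
\varphi^u(q)=\int_{[0,1]^j}\varphi(v,\,q-u\cdot v)\,dv .
\]
Projections are smooth on average over $u$. This is the estimate behind
Kaufman's proof of Marstrand's projection theorem~\cite{Kaufman}.

\begin{fact}\label{fact:proj}
Given finitely many reals $\mu_i$ and $s_i$, let
$\hat\mu(\theta)=\sum_i\mu_ie^{\mathrm i\theta s_i}$. Then
\[
\int_{[0,1]^j}\Big\|\sum_i\mu_i\,\varphi^u(\cdot+s_i)\Big\|_2^2\,du\ \le\
\sup_{\theta\ne0}\Big(|\hat\mu(\theta)|^2\,(2\pi/|\theta|)^j\Big)\,\|\varphi\|_2^2 .
\]
\end{fact}

\begin{proof}
Take Fourier transforms in $q$. Then
$\widehat{\varphi^u}(\theta)=\int\hat\varphi(v,\theta)e^{-\mathrm i\theta u\cdot v}dv$.
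By Plancherel's theorem in $v$, the integral of
$|\widehat{\varphi^u}(\theta)|^2$ over all $u\in\R^j$ is
$(2\pi/|\theta|)^j\int|\hat\varphi(v,\theta)|^2dv$. Multiply by
$|\hat\mu(\theta)|^2$ and integrate over $\theta$.
\end{proof}

\section{Main result}\label{sec:main}

In this section $d,\gamma,\eps,\ell,T$ are as in Theorem~\ref{thm:sphere}, and
$m=d-2$. We prove three statements.

\begin{proposition}\label{prop:main}
$R_\eps(\GHS{d,\gamma})\ge mT-O(d)$.
\end{proposition}

\begin{proposition}\label{prop:small}
If $\eps\le2^{-7d}$, then
$R_\eps(\GHS{d,\gamma})\ge m\log\frac1\gamma+\log\frac1{\eps+\gamma}-O(d)$.
\end{proposition}

\begin{proposition}\label{prop:upper}
$R_\eps(\GHS{d,\gamma})\le(d-1)T+O(d)$. If $\log(1/\eps)<T$, then also
$R_\eps(\GHS{d,\gamma})\le mT+\log(1/\eps)+O(dT^{2/3})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} and Corollary~\ref{cor:order}]
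The upper bound of the theorem is Proposition~\ref{prop:upper}. If
$\eps>2^{-7d}$, then $\min\{T,\log(1/\eps)\}=O(d)$ and
Proposition~\ref{prop:main} gives the lower bound. Otherwise
$T=\log(1/\gamma)$, and Proposition~\ref{prop:small} gives it.

For the corollary, the theorem provides a constant $T_0\ge5$ such that the
complexity is $\Theta(dT)$ whenever $d\ge3$ and $T\ge T_0$. Put
$\gamma_0=2^{-T_0-1}$ and suppose that $T<T_0$. Then $\ell=\log(1/\eps)<d$, and
the claimed bound is $\Theta(\ell/\gamma^2)$. Comparing the signs of $x$ and $y$
on $O(\ell/\gamma^2)$ public random directions achieves it. For the lower bound,
restrict the inputs to dimension $d'=\lfloor4^{-T_0}\ell/\gamma^2\rfloor$. We
have $\max\{3,\ell\}\le d'\le d$, and in dimension $d'$ the parameter $T$ is at
least $T_0$. So $\Omega(d')$ bits are needed.
\end{proof}

\subsection{Proof outline}\label{sec:outline}

Fix a $c$-bit protocol for $\GHS{d,\gamma}$ with error $\eps$.

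\paragraph{Affine inputs.}
We give Alice $(u,p)\in[0,1]^m\times[0,1]$ and Bob
$(v,q)\in[0,1]^m\times[-2d,2d]$. They run the protocol on the unit vectors
proportional to $(u,\sqrt d,p/\sqrt d)$ and $(v,q/\sqrt d,\sqrt d)$. These two
vectors have inner product
\[
S=u\cdot v+p+q,
\]
and the product of their lengths is less than $4d$. So the promise holds when
$|S|\ge4\gamma d$.

\paragraph{Measurability.}
As in~\cite{BCRVW}, we let the players round their inputs first. They use a
finite grid, fine enough that $S$ changes by at most $\gamma d$. The protocol is
now a finite mixture of deterministic protocols with measurable rectangles. It
finds the sign of $S$ with error at most $\eps$ whenever
\[
|S|\ge G:=5\gamma d .
\]
Note that $8G\le d$.

\paragraph{The input distributions.}
For $s\in\R$, choose $u,v,p$ uniformly and set $q=s-p-u\cdot v$, so that $S=s$.
Let $F_o(s)$ be the probability that $|q|\le2d$ and the protocol outputs
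$o\in\{0,1\}$. Then
\begin{equation}\label{eq:F}
F_0+F_1\le1,\qquad F_0(0)+F_1(0)=1,\qquad F_0(-G)+F_1(G)\le2\eps .
\end{equation}
A rectangle whose sides have indicator functions $f(u,p)$ and $\varphi(v,q)$ has
probability
\begin{equation}\label{eq:Z}
Z_s(f,\varphi)=\iint f(u,p)\,\varphi^u(s-p)\,dp\,du .
\end{equation}

Given a step size $\sigma>0$, let
$\opB\psi(q)=\frac12(\psi(q-\sigma)+\psi(q+\sigma))$. Thus $\opB^N$ adds the
noise $\sigma X_N$. The next lemma says that projections contain this noise, up
to a remainder that is exponentially small in $m$.

\begin{lemma}[Coordinate elimination over the reals]\label{lem:real}
Let $\varphi\ge0$ be a bounded measurable function of bounded support on
$[0,1]^m\times\R$, and let $N\ge1$. There are functions $h_u,e_u\ge0$ with
$\varphi^u=\opB^Nh_u+e_u$ for all $u\in[0,1]^m$, and
\[
\Big(\int\|e_u\|_2^2\,du\Big)^{1/2}\le4^N(32\pi\sigma)^{m/2}\,\|\varphi\|_2 .
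\]
\end{lemma}

We prove the lemma in Section~\ref{sec:step}, after deducing the lower bound
from it.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $N=C_1d$ for a large even constant $C_1$. Let $j$ be an even integer with
$\sqrt{d\ell}\le j\le3\sqrt{d\ell}$, and take $\sigma=G/j\le5\cdot2^{-T}$.

Apply Lemma~\ref{lem:real}, with $2N$ in place of $N$, to Bob's side of every
rectangle, and substitute the result into~\eqref{eq:Z}. For fixed coins the
rectangles satisfy $\sum\|f\|_2^2\|\varphi\|_2^2=4d$, and hence
$\sum\|f\|_2\|\varphi\|_2\le(4d\,2^c)^{1/2}$. Bound the remainders by
Cauchy--Schwarz, sum over the rectangles and average over the coins. We obtain
$H_0,H_1\ge0$ such that, at every point,
\[
F_o\ge\opB^{2N}H_o,\qquad
F_0+F_1-\opB^{2N}(H_0+H_1)\le\eta:=16^N(32\pi\sigma)^{m/2}(4d\,2^c)^{1/2}.
\]
If $\eta>1/10$, then $c\ge mT-O(d)$ as required. We show that $\eta\le1/10$ is
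impossible.

Put $K_o=\opB^NH_o$ and $K=K_0+K_1$. By Fact~\ref{fact:walk}(i)
and~\eqref{eq:F} we have $K\le2$ everywhere. Also
$\sum_tb_N(t)K(t\sigma)=\opB^NK(0)\ge9/10$. Since $\Pr(|X_N|>5\sqrt N)\le1/25$,
it follows that
\[
\sum_{|t|\le5\sqrt N}b_N(t)K(t\sigma)\ge\frac45 .
\]
If $C_1$ is large enough, Fact~\ref{fact:walk}(ii) gives
$b_N(t\pm j)\ge e^{-\ell/20}b_N(t)$ for all these $t$. Therefore
\[
2\eps\ge F_0(-G)+F_1(G)\ge\sum_t\big(b_N(t+j)K_0(t\sigma)+b_N(t-j)K_1(t\sigma)\big)
\ge\frac45\,e^{-\ell/20}.
\]
This contradicts $\eps\le2^{-\ell}$, because $\ell\ge\log3$.
\end{proof}

\subsection{The main reduction step}\label{sec:step}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Let $\psi\ge0$ be a function of $q$, and possibly of other variables. Define
\[
\opM\psi(q)=\min\{\psi(q-\sigma),\psi(q+\sigma)\},\qquad
\opR\psi=\psi-\opB\opM\psi,\qquad
\omega(\psi)=\|\psi(\cdot+2\sigma)-\psi\|_2 .
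\]
Explicitly,
\[
\opR\psi(q)=\tfrac12\big(\psi(q)-\psi(q-2\sigma)\big)_+
+\tfrac12\big(\psi(q)-\psi(q+2\sigma)\big)_+ .
\]
So $\opR\psi\ge0$ and $\|\opR\psi\|_2\le\omega(\psi)$. The minimum of two
numbers changes by at most the sum of their changes, so
$\omega(\opM\psi)\le2\omega(\psi)$. Iterating $\psi=\opR\psi+\opB\opM\psi$
gives, for every $J\ge1$,
\begin{equation}\label{eq:peel}
\psi=\sum_{i<J}\opB^i\,\opR\opM^i\psi+\opB^J\opM^J\psi,
\qquad\|\opR\opM^i\psi\|_2\le2^i\omega(\psi).
\end{equation}

The projection $\varphi^u$ can be computed one coordinate at a time. Each step
is linear, preserves nonnegativity and commutes with $\opB$. Starting from
$\varphi_\emptyset=\varphi$, define
\[
\varphi_{i_1,\dots,i_j}=\opR\opM^{i_j}\big((\varphi_{i_1,\dots,i_{j-1}})^{u_j}\big),
\]
where the projection is taken in the variable $v_j$ only. This is a nonnegative
function of $u_1,\dots,u_j$, of $v_{j+1},\dots,v_m$ and of $q$. We claim that
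\[
\varphi^{(u_1,\dots,u_j)}=\sum_{i_1+\dots+i_j<N}\opB^{i_1+\dots+i_j}\,\varphi_{i_1,\dots,i_j}
\ +\ \opB^N(\text{a nonnegative function}).
\]
To pass from $j-1$ to $j$, project every term in $v_j$. Then
apply~\eqref{eq:peel} to each $(\varphi_{i_1,\dots,i_{j-1}})^{u_j}$, with
$J=N-i_1-\dots-i_{j-1}$. This proves the claim. For $j=m$, let $e_u$ be the sum
and let $h_u$ be the nonnegative function.

It remains to bound $e_u$. Since
$|e^{2\mathrm i\theta\sigma}-1|^2\le4\sigma|\theta|$, Fact~\ref{fact:proj} for
one coordinate gives
\[
\int_0^1\omega(\psi^{u_j})^2\,du_j\le8\pi\sigma\|\psi\|_2^2 .
\]
With~\eqref{eq:peel}, this yields
$\|\varphi_{i_1,\dots,i_j}\|_2\le2^{i_j}\sqrt{8\pi\sigma}\,\|\varphi_{i_1,\dots,i_{j-1}}\|_2$,
where the norms are taken over all variables. The operator $\opB$ does not
increase norms. Hence every term of $e_u$ has norm at most
$2^N(8\pi\sigma)^{m/2}\|\varphi\|_2$, and there are at most
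$\binom{N+m}m\le2^{N+m}$ terms.
\end{proof}

\subsection{Very small error}\label{sec:small}

The second term in Theorem~\ref{thm:sphere} has a different source. A protocol
with very small error gives a low-rank matrix that nearly vanishes away from
$S=0$. Such a matrix has small Frobenius norm, and this strengthens the usual
spectral bound.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We keep the setting of Section~\ref{sec:outline}. For fixed coins let
$P(u,p;v,q)\in\{0,1\}$ be the output, and put
\[
A(u,p;v,q)=\big(P(u,p;v,q-3G)-P(u,p;v,q+3G)\big)\cdot\mathbf 1[\,|q|\le d\,].
\]
This kernel has rank at most $2^c$. Over the coins, $\E A\ge1-2\eps$ when $S=0$,
and $\Pr(A\ne0)\le2\eps$ when $|S|\ge4G$. In particular
\[
\E\|A\|_2^2\le4d\eps+8G\le40d(\eps+\gamma).
\]

Let $s_0=0$, and let $s_i=4Gi/d$ for $d\le i<2d$. Lagrange interpolation gives
coefficients $\mu_i$, with $\mu_0=1$, such that $\sum_i\mu_iQ(s_i)=0$ for every
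polynomial $Q$ of degree less than $d$. For $i\ge d$ they satisfy
$|\mu_i|\le(2d)^{d-1}/((i-d)!\,(2d-1-i)!)$. Hence
\[
\sum_i|\mu_i|\le1+\frac{(4d)^{d-1}}{(d-1)!}\le1+e^{4d}\le2^{6d}.
\]
All nodes lie in $[0,8G]$, so Taylor's theorem gives
\[
|\hat\mu(\theta)|\le2^{6d}\min\{1,(8G|\theta|)^d/d!\}\le2^{6d}(40e\gamma|\theta|)^{m/2}.
\]
By Fact~\ref{fact:proj}, the bilinear form $W=\sum_i\mu_iZ_{s_i}$ on
$L^2\times L^2$ has norm $\|W\|\le2^{O(d)}\gamma^{m/2}$.

Extend $W$ linearly to kernels of finite rank. The singular value decomposition
of $A$ shows that $W(A)\le\|W\|\,2^{c/2}\|A\|_2$. On the other hand,
$Z_{s_i}(A)$ is an average of $A$ over inputs with $S=s_i$, all of which have
$|q|\le d$. So $\E W(A)\ge1-2\eps\cdot2^{6d}\ge1/2$. Together these give
$1\le2^{O(d)}\gamma^m\,2^c\,(\eps+\gamma)$.
\end{proof}

\subsection{A matching protocol}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
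By a $\delta$-net we mean a maximal $\delta$-separated subset of
$\Sphere^{d-1}$, moved by a public random orthogonal map. Let $w$ be the point
nearest to $x$ in a $\delta$-net with $\delta\le2^{-T-3}$. Then
$w=x\cos\alpha+e\sin\alpha$, where $\tan\alpha\le2\delta$ and $e$ is a uniform
unit vector orthogonal to $x$. The signs of $w\cdot y$ and $x\cdot y$ can differ
only if $|e\cdot y|\ge\gamma/(2\delta)\ge4\sqrt{\ell/d}$. This is impossible if
$\ell=d$. Otherwise it has probability at most $2\exp(-4\ell)\le\eps/2$, by
Fact~\ref{fact:sphere}(i) in dimension $d-1$. Sending $w$ takes $(d-1)T+O(d)$
bits when $\delta=2^{-T-3}$, which proves the first bound.

Now suppose that $L=\log(1/\eps)<T$. To save a dimension, we use the fact that
Bob needs a fine description of $x$ only when $x$ is close to his equator. Put
$a=\lceil T^{1/3}\rceil+1$, $b=a^2$ and $t=\lceil(T+3)/b\rceil$. For
$0\le i\le t+1$ take a $\delta_i$-net $\mathcal W_i$ with $\delta_i=2^{-ib}$,
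and let $w_i$ be its point nearest to $x$.

Bob keeps a current level $i$, and a list of candidates for $w_i$ at each level
that he has visited. In a \emph{probe}, Alice sends the value at $w_i$ of a
fresh public random function $\mathcal W_i\to\{0,1\}^a$, and Bob deletes the
candidates that disagree with it. Alice begins by sending $w_0$, so the list at
level $0$ is $\{w_0\}$. Bob then repeats the following, and tells Alice each
time what he does.
\begin{itemize}
\item If the current list is empty, he moves down one level.
\item If it is a single point $z$, if $i<t$, and if he has never moved down,
then he moves up one level. The new list is
$\{w\in\mathcal W_{i+1}:\|w-z\|\le2\delta_i,\ |w\cdot y|\le\delta_{i+1}\}$.
\item Otherwise he asks for a probe.
\end{itemize}
They stop when a probe is due and $K$ probes have already been made, where $K$
is chosen below. Alice then names $w_{i+1}$ among the points of
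$\mathcal W_{i+1}$ within $2\delta_i$ of $w_i$, which takes $O(db)$ bits. Bob
decodes this using a point of his current list in place of $w_i$, and outputs
the sign of the inner product with $y$.

Call the process \emph{settled} when a probe is due and the current list is
$\{w_i\}$. It then stays in that state, and Bob decodes $w_{i+1}$ correctly. If
$i<t$, the list built from $w_i$ at level $i+1$ has become empty, so it never
contained $w_{i+1}$. This means that
$|w_{i+1}\cdot y|>\delta_{i+1}\ge\|x-w_{i+1}\|$, and the answer is correct. If
$i=t$, the answer is wrong only on the event of probability at most $\eps/2$
from the first paragraph.

By Fact~\ref{fact:sphere}(ii), every list starts with at most $2^s$ points,
where $s=mb+O(d)$. Fix in advance an infinite sequence of random functions for
each level. Let $Y_i$ be the number of them needed to delete every point other
than $w_i$ from the initial list at level $i$, with $Y_i=0$ if that level is
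never reached. The process settles after at most $\sum_{i=1}^tY_i$ probes. The
initial list at level $i$ is determined by the functions of the lower levels,
and given these, $\Pr(Y_i>\lceil s/a\rceil+j)\le2^{-aj}$. A union bound over the
ways of writing $J=j_1+\dots+j_t$ gives
\[
\Pr\Big(\sum_iY_i\ge t(\lceil s/a\rceil+1)+J\Big)\le2^{J+t}\,2^{-aJ}.
\]
This is at most $\eps/2$ for $J=\lceil(L+t+1)/(a-1)\rceil$, and we take
$K=t(\lceil s/a\rceil+1)+J$. The total communication is
\[
K(a+O(1))+O(t+db)=(1+O(1/a))(ts+L)+O(ta+db)=mT+L+O(dT^{2/3}).\qedhere
\]
\end{proof}

\section{The Hamming cube}\label{sec:cube}

On the sphere we could afford to lose a constant factor in every coordinate. On
the cube a coordinate is worth only one bit, so a step that produces no random
sign must lose almost nothing. We arrange this by using the $L^{3/2}$ norm in
place of the $L^2$ norm.

\subsection{Eliminating one bit}

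In this section $\opB\psi(q)=\frac12(\psi(q-1)+\psi(q+1))$ acts on functions on
$\Z$. For a finitely supported function $\varphi(y,q)$ on $\{0,1\}^j\times\Z$
and a bit $u$, put
\[
\|\varphi\|=\Big(\E_y\sum_q|\varphi(y,q)|^{3/2}\Big)^{2/3},\qquad
\varphi^u(y_2,\dots,y_j,q)=\E_{y_1}\,\varphi\big(y,\,q-(u\oplus y_1)\big).
\]

\begin{lemma}[Coordinate elimination on the cube]\label{lem:bit}
If $\varphi\ge0$, there are functions $h_u,e_u\ge0$ with
$\varphi^u=\opB h_u+e_u$ for $u\in\{0,1\}$, such that for all $\lambda\ge0$,
\[
\E_u\big(\|e_u\|+\lambda\|h_u\|\big)^3\le\tfrac12\,(1+288\lambda^3)\,\|\varphi\|^3 .
\]
\end{lemma}

The proof needs Clarkson's inequalities~\cite{Clarkson} with a remainder term.

\begin{claim}\label{claim:clarkson}
Let $a,b\ge0$ be functions with $\|a\|^{3/2}+\|b\|^{3/2}=1$. Put
$S=\|a+b\|^{3/2}$, $D=\|a-b\|^{3/2}$ and $M=\|\min\{a,b\}\|^{3/2}$. Then
\[
S\ge1,\qquad S+D+M\le2,\qquad S^2+D^2(1+M/2)\le2 .
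\]
\end{claim}

\begin{proof}
The first two inequalities follow from pointwise ones. The first is clear. For
the second, let $0\le\alpha\le1$. The function
$(1+\alpha)^{3/2}+(1-\alpha)^{3/2}$ is an even power series with nonnegative
coefficients, so it is at most $2+(2^{3/2}-2)\alpha^2\le2+\alpha^{3/2}$. Adding
$\alpha^{3/2}$ to both sides and rescaling gives what is needed.

For the third, take expectations under the probability density
$A=a^{3/2}+b^{3/2}$. The random variables
\[
\xi=(a+b)^{3/2}/A,\qquad\zeta=|a-b|^{3/2}/A,\qquad\chi=\min\{a,b\}^{3/2}/A
\]
have means $S$, $D$ and $M$. Scale the two values at a point to be $1$ and
$z^2\le1$. Then
\[
2(1+z^3)^2-(1+z^2)^3-(1-z^2)^3=2z^3(1-z)^2(z+2)\ge z^3(1-z^2)^3,
\]
which shows that $\xi^2+\zeta^2\le2-\chi\zeta^2$. Since $\chi\le1$, we get
\[
S^2+D^2\le\E[\xi^2+\zeta^2]-\E(\zeta-D)^2
\le2-\E\big[\chi\big(\zeta^2+(\zeta-D)^2\big)\big]\le2-MD^2/2 .\qedhere
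\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bit}]
Let $a$ and $b$ be the restrictions of $\varphi$ to $y_1=0$ and $y_1=1$. We
suppress the variables $y_2,\dots,y_j$. Scale so that
$\|a\|^{3/2}+\|b\|^{3/2}=1$, which makes $\|\varphi\|^3=1/4$. We have
$2\varphi^0(q)=a(q)+b(q-1)$. Taking $h_0(q)=\min\{a(q-1),b(q)\}$ leaves
\begin{equation}\label{eq:e0}
2e_0(q)=\big(a(q)-b(q+1)\big)_++\big(b(q-1)-a(q-2)\big)_+ .
\end{equation}
Define $h_1$ and $e_1$ in the same way, with $a$ and $b$ exchanged. The reason
for this choice is that two masses which land on the same point for one value of
$u$ land two apart for the other value, where they form a random sign.

Let $S_0,D_0,M_0$ be the quantities of Claim~\ref{claim:clarkson} for the pair
$a,\,b(\cdot+1)$, and let $S_1,D_1,M_1$ be those for the pair $b,\,a(\cdot+1)$.
Then $\|h_u\|^{3/2}=M_u$. Put $U_u=\|2e_u\|^{3/2}$. The $3/2$-th powers of the
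norms of the two terms in~\eqref{eq:e0} add up to $D_0$. These terms are at most
$a(q)$ and $b(q-1)$ respectively, and the function
$(\alpha+\beta)^{3/2}-\alpha^{3/2}-\beta^{3/2}$ increases in both variables.
Hence
\[
U_0\le D_0+S_1-1,\qquad\text{and likewise}\qquad U_1\le D_1+S_0-1 .
\]
We claim that
\begin{equation}\label{eq:UU}
U_0^2(1+M_0/2)+U_1^2(1+M_1/2)\le2 .
\end{equation}
By symmetry assume that $t=S_0-S_1\ge0$, so that $t\in[0,S_0-1]$. By
Claim~\ref{claim:clarkson} we have $U_1+M_1\le1+t\le\sqrt2$, and therefore
$U_1^2(1+M_1/2)\le(U_1+M_1)^2\le(1+t)^2$. So the left side of~\eqref{eq:UU} is
at most
\[
(S_0+D_0-1-t)^2(1+M_0/2)+(1+t)^2 .
\]
This is convex in $t$. At $t=0$ it is at most $(1-M_0)^2(1+M_0/2)+1\le2$. At
$t=S_0-1$ it equals $D_0^2(1+M_0/2)+S_0^2\le2$. This proves~\eqref{eq:UU}.

Finally, convexity gives
$(\alpha+\beta)^3\le\alpha^3/\theta^2+\beta^3/(1-\theta)^2$ for $0<\theta<1$. If
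$M_u>0$, take $\theta=(1+M_u/2)^{-1/2}$, for which $1-\theta\ge M_u/6$. We get
\[
8\big(\|e_u\|+\lambda\|h_u\|\big)^3=\big(U_u^{2/3}+2\lambda M_u^{2/3}\big)^3
\le U_u^2(1+M_u/2)+288\lambda^3,
\]
and this bound is trivial if $M_u=0$. Average over $u$ and use~\eqref{eq:UU}.
\end{proof}

\subsection{The lower bound}

Fix a $c$-bit public-coin protocol, and let $x$ and $y$ be independent and
uniform. Let $F_o(t)$ be the probability that the output is $o$ and
$\Delta(x,y)=t$. Then $F_0+F_1=\nu$, where $\nu(t)=2^{-n}\binom nt$. Write
$\nu_{\max}=\Theta(n^{-1/2})$ for the largest value of $\nu$.

\begin{lemma}\label{lem:noise}
For every integer $1\le N\le n$ there are finitely supported $H_0,H_1\ge0$ with
$F_o\ge\opB^NH_o$, such that the missing mass
$\eta=1-\sum_t(H_0(t)+H_1(t))$ satisfies
\[
\eta^3\le(n+1)\,2^{c-n}\,(800n/N)^N .
\]
\end{lemma}

\begin{proof}
By averaging, we may assume that the protocol is deterministic. Consider a
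rectangle $\mathcal X\times\mathcal Y$ whose sides have densities $\alpha$ and
$\beta$. Let $\varphi(y,q)=\mathbf 1[y\in\mathcal Y,\ q=0]$, so that
$\|\varphi\|=\beta^{2/3}$. Projecting by the bits $x_1,\dots,x_n$ in turn gives
$\varphi^x(t)=\Pr_y(y\in\mathcal Y,\ \Delta(x,y)=t)$.

Apply Lemma~\ref{lem:bit} to every term at every step. This writes
$\varphi^x=\sum_{J\subseteq[n]}\opB^{|J|}\varphi_{x,J}$ with
$\varphi_{x,J}\ge0$, where $J$ is the set of steps at which the part $h_u$ was
taken. Let $\lambda^3=N/(288n)$ and $W(x)=\sum_J\lambda^{|J|}\|\varphi_{x,J}\|$.
The lemma and Minkowski's inequality, applied once for each bit of $x$, give
\[
\E_xW(x)^3\le2^{-n}(1+288\lambda^3)^n\beta^2\le2^{-n}e^N\beta^2 .
\]

The terms with $|J|\ge N$ go into $\opB^NH_o$. The sum of the other terms has
norm at most $\lambda^{-N}W(x)$. It is supported on $\{0,\dots,n\}$, so its mass
is at most $(n+1)^{1/3}\lambda^{-N}W(x)$. By H\"older's inequality in $x$, the
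rectangle contributes at most
\[
\big((n+1)\,2^{-n}(288e\,n/N)^N\big)^{1/3}(\alpha\beta)^{2/3}
\]
to $\eta$. Over all rectangles, $\sum(\alpha\beta)^{2/3}\le2^{c/3}$.
\end{proof}

\begin{proposition}\label{prop:cubelower}
There is a constant $C$ such that the following holds for $1\le N\le n/16$. If a
protocol for $\GHD{n}{g}$ communicates at most $n-N\log(n/N)-C(N+\log^2n)$ bits,
then its error satisfies
\[
\eps\ge(1-CN/n)\Pr(X_N>g+2).
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large and that $g+2<N$. Let $N'=\lceil\sqrt N\rceil$,
and apply Lemma~\ref{lem:noise} with $N+N'$ in place of $N$. Since
$\sqrt N\log n\le N+\log^2n$, a large $C$ ensures that
$\eta\le n^{-2-2\sqrt N}$. Put $K_o=\opB^{N'}H_o$ and $K=K_0+K_1$, so that
$F_o\ge\opB^NK_o$.

The $N'$ extra signs force $K$ to be close to $\nu$. For $|\theta|\le\pi$ let
$\hat K(\theta)=\sum_tK(t)e^{\mathrm i\theta(t-n/2)}$, and define $\hat\nu$ in
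the same way. Then
\[
\hat\nu=\cos^n(\theta/2)\le e^{-n\theta^2/8},\qquad
|\hat K|\le|\cos\theta|^{N'},\qquad|\hat K\cos^N\theta-\hat\nu|\le\eta .
\]
If $|\cos\theta|^{N'}\le n^{-2}$, then both $\hat K$ and $\hat\nu$ are
$O(n^{-2})$. Otherwise $|\cos\theta|^N\ge n^{-2\sqrt N}$, and so $\hat K$ is
within $n^{-2}$ of $\hat\nu/\cos^N\theta$. For $|\theta|\ge1$, this quotient and
$\hat\nu$ are both $O(n^{-2})$. For $|\theta|\le1$ we have
$\cos\theta\ge e^{-\theta^2}$, so the quotient is within
$N\theta^2e^{-n\theta^2/16}$ of $\hat\nu$. Fourier inversion now gives
$|K(t)-\nu(t)|=O(Nn^{-3/2})$ for all $t$. With $t_*=\lfloor n/2\rfloor$, we
conclude that
\[
K(t_*+i)\ge\nu_{\max}\big(1-O((N+i^2)/n)\big)\qquad\text{for all }i\in\Z .
\]

Let $j=\lceil g\rceil+1$. The distances $t_*-j$ and $t_*+j$ satisfy the promise,
and $\min\{b_N(j+i),b_N(j-i)\}=b_N(j+|i|)$. Hence
\[
2\eps\,\nu_{\max}\ge F_1(t_*-j)+F_0(t_*+j)\ge\sum_iK(t_*+i)\,b_N(j+|i|).
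\]
By Fact~\ref{fact:walk}(iii), the right side is at least
$\nu_{\max}(1-O(N/n))\sum_ib_N(j+|i|)$. The last sum is at least
$2\Pr(X_N>j)$, and $j\le g+2$.
\end{proof}

\subsection{The upper bound and the proof of Theorem~\ref{thm:cube}}

We use the standard covering bound. For any nonempty $E\subseteq\{0,1\}^n$, a
random choice shows that $O(n2^n/|E|)$ translates of $E$ cover the cube.

\begin{proposition}\label{prop:cubeupper}
Let $1\le N\le n/4$ and $k\ge1$. There is a $k$-round protocol with messages of
length at most $(n-N\log(n/N))/k+O(\log n)$ that decides on which side of $n/2$
the distance lies. When $|\Delta(x,y)-n/2|=g'>0$, its error is at most
$e^{O((N+g'^2)/n)}\Pr(X_N\ge g')$.
\end{proposition}

\begin{proof}
Consider $k=1$ first. The players apply a public random permutation of the
coordinates and add a public random string to both inputs. Alice then names a
point at distance exactly $N$ from her string, taken from a fixed covering. This
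costs $n-\log\binom nN+O(\log n)$ bits. Bob learns the weight of
$x\oplus y\oplus e$, where $e$ is uniform among the strings of weight $N$, and
he compares it with $n/2$.

By symmetry assume that $t=\Delta(x,y)=n/2+g'$. An error requires $e$ to meet
$x\oplus y$ in some number $i$ of positions with $2i-N\ge g'$. This is
impossible if $g'>N$. Otherwise it has probability
\[
\sum_{2i-N\ge g'}\frac{\binom Ni\binom{n-N}{t-i}}{\binom nt}
\le\Pr(X_N\ge g')\cdot\frac{2^{N-n}\binom{n-N}{\lfloor(n-N)/2\rfloor}}{\nu(t)},
\]
and the last fraction is $e^{O((N+g'^2)/n)}$ by Stirling's formula.

For $k\ge2$, divide the permuted coordinates and the $N$ flips between the
players, in proportion to the number of messages that each sends. Each player
describes their own string on their own block as above, and spreads the
description evenly over their messages. The sender of the last message appends
the distance measured on the other player's block. The receiver again learns the
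weight of $x\oplus y\oplus e$, with $e$ uniform of weight $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $\kappa=1+C'(r/n+1/g)$ for a large constant $C'$. If $r\ge n/(2C')$, the
theorem is trivial. If $g<2C'$, then $r=O(1)$. The upper bounds are then
trivial, and the lower bounds follow from those for the larger gap $2C'$. So we
may assume that $\kappa\le2$. Since $r=O(g^2)$, every integer $N\ge1$ with
$|N-r|=O((\kappa-1)r+1)$ satisfies
\begin{equation}\label{eq:Nr}
N\log\frac nN=r\log\frac nr\pm O\Big(r+\frac{r^2}n\log\frac nr+\sqrt r\log n\Big)
=r\log\frac nr\pm O(r+\log^2n).
\end{equation}
Note also that $z_\eps>0.4$.

For the lower bounds take $N=\lceil\kappa^3r\rceil$. As $g+4\le\kappa g$,
Facts~\ref{fact:zs} and~\ref{fact:scale}(i) give
\[
\Pr(X_N>g+2)\ge\Phi(-z(N,g+4))\ge\Phi(-z(r,g)/\sqrt\kappa).
\]
This is positive, and by Fact~\ref{fact:scale}(ii) it is at least
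$\eps\,e^{(\kappa-1)/25}$. For large $C'$ it follows that
$(1-CN/n)\Pr(X_N>g+2)>\eps$. Proposition~\ref{prop:cubelower}
and~\eqref{eq:Nr} now give the lower bound on $R_\eps$, and hence the one on
$R^k_\eps$.

For the upper bounds use Proposition~\ref{prop:cubeupper} with
$N=\lfloor r/\kappa^3\rfloor$. By~\eqref{eq:Nr} the cost is as claimed. An error
on a promise input is possible only if $g\le g'\le N$. In that case $r>g$, so
$z(r,g)=z_\eps$. Put $z'=z(N,g'-2)$. Since $g\le\kappa(g'-2)$,
Fact~\ref{fact:scale}(i) gives $z'\ge\sqrt\kappa\,z_\eps$. Also
$g'^2\le4(g'-2)^2\le4Nz'^2$. By Facts~\ref{fact:zs} and~\ref{fact:scale}(ii),
the error is at most
\[
e^{O(z'^2N/n)}\,\Phi(-z')\le\Phi(-z'/\sqrt\kappa)\le\eps .\qedhere
\]
\end{proof}

\section{A simple algebraic proof for zero error}\label{sec:det}

The matrix of a deterministic protocol is known everywhere except inside the
gap. We erase the unknown entries by multiplying entrywise with a matrix of low
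rank, and then bound the rank of what is left.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Changing $\rho$ by $1$ changes $\log V(n,\rho)$ by $O(\log n)$. For the upper
bound let $\rho=\lceil(t_1-t_0)/2\rceil-1$. Alice names a point within distance
$\rho$ of $x$, which takes $n-\log V(n,\rho)+O(\log n)$ bits by the covering
bound. Bob then knows $\Delta(x,y)$ to within $\pm\rho$, and $2\rho<t_1-t_0$.

The lower bound is trivial if $(t_0,t_1)=(0,n)$. Otherwise we may widen the gap
by one if necessary, and assume that $t_1-t_0=2\rho+2$ for an integer
$\rho\ge0$. Define
\[
\psi(t)=\mathbf 1[t\equiv t_0\ (\mathrm{mod}\ 2)]\,\prod_{i=1}^\rho\frac{t_0+2i-t}{2i}.
\]
Then $\psi(t)=0$ for $t_0<t<t_1$, and $\psi(t_0-2i)=\binom{i+\rho}\rho$ for
$i\ge0$. A polynomial of degree $\rho$ in $\Delta(x,y)$ defines a matrix of rank
at most $V(n,\rho)$, and the parity factor has rank $2$. So the matrix
$\psi(\Delta(x,y))$ has rank at most $2V(n,\rho)$.

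Take a $c$-bit protocol. The $0/1$ matrix of the inputs on which it answers
``at most $t_0$'' has rank at most $2^c$. The entrywise product of the two
matrices is
\[
A(x,y)=\psi(\Delta(x,y))\cdot\mathbf 1[\Delta(x,y)\le t_0],
\]
whatever the protocol does inside the gap. Thus
$\operatorname{rank}A\le2^{c+1}V(n,\rho)$.

The matrix $A$ depends only on $x\oplus y$, so its eigenvectors are the
characters of the cube. Let $\mathcal K^n_t(j)=[z^t]\,(1-z)^j(1+z)^{n-j}$ be the
Krawtchouk polynomial, and put $n'=n-2\rho-2\ge t_0$. For
$\rho+1\le j\le n-\rho-1$, the $\binom nj$ characters of weight $j$ have
eigenvalue
\[
\sum_{i\ge0}\binom{i+\rho}\rho\,\mathcal K^n_{t_0-2i}(j)
=[z^{t_0}]\,\frac{(1-z)^j(1+z)^{n-j}}{(1-z^2)^{\rho+1}}
=\mathcal K^{n'}_{t_0}(j-\rho-1).
\]
The function $\mathcal K=\mathcal K^{n'}_{t_0}$ satisfies
$\mathcal K(0)=\binom{n'}{t_0}>0$ and the recurrence
\[
(n'-i)\,\mathcal K(i+1)+i\,\mathcal K(i-1)=(n'-2t_0)\,\mathcal K(i).
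\]
So it cannot vanish at two consecutive points of $\{0,\dots,n'\}$. Hence the
eigenvalue is nonzero for some $j$ with $|j-n/2|\le1$, and
$\operatorname{rank}A=\Omega(2^n/\sqrt n)$. Comparing the two bounds on the rank
gives $c\ge n-\log V(n,\rho)-O(\log n)$.
\end{proof}

\end{document}
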